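\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[Spectra of DtN maps for bounded conductivities]{Weyl's bound characterizes the spectra of Dirichlet-to-Neumann maps for bounded conductivities}
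\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which sequences are spectra of Dirichlet-to-Neumann (DtN) maps of bounded conductivities on a smooth bounded domain of $\R^d$, $d\ge3$, with connected boundary. A sequence $0=\mu_0<\mu_1\le\mu_2\le\dots\to\infty$, with arbitrary multiplicities, is such a spectrum if and only if $\mu_k=O(k^{1/(d-1)})$. The conductivity is allowed to degenerate at the boundary. It can be taken smooth and positive in the interior, with supremum comparable to the best constant in this bound. For conductivities that are smooth and positive up to the boundary, we prescribe the first $N$ eigenvalues with the same optimal control on the supremum, uniformly in $N$. Both results come from the construction of a conductivity whose DtN map is exactly diagonal in a Haar basis.
\end{abstract}

\maketitle

\section{Introduction}

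Let $\Om\subset\R^d$, $d\ge3$, be a smooth bounded domain whose boundary $\Sigma$ is connected. A positive function $\ga$ on $\Om$ determines the Dirichlet-to-Neumann map
\[
\La_\ga: u|_\Sigma\longmapsto \ga\,\partial_\nu u|_\Sigma,\qquad \Div(\ga\nabla u)=0\ \text{ in }\Om .
\]
When $\ga$ is smooth and positive on $\ol\Om$, the eigenvalues $0=\la_0[\ga]<\la_1[\ga]\le\cdots$ of $\La_\ga$ on $L^2(\Sigma)$, repeated according to multiplicity, obey Weyl's law
\begin{equation}\label{e:weyl}
\la_k[\ga]\sim c_d\Big(\int_\Sigma\ga^{1-d}\Big)^{-\frac1{d-1}}k^{\frac1{d-1}},\qquad k\to\infty .
\end{equation}
See \cite{CGGS} for a survey and \cite{Roz} for rougher coefficients.

This article is concerned with the converse question of which sequences occur in this way. Two partial answers are known, and they point in opposite directions. For radial conductivities in the ball, Daud\'e, Maci\`a, Mero\~no and Nicoleau \cite{DMMN} showed that the eigenvalues are, up to explicit boundary terms, the Hausdorff moments of an integrable function. This condition is necessary but not sufficient. It is also very rigid: by \cite[Corollary 3]{DMMN}, any tail of the sequence determines $\ga$. (The underlying Born approximation is studied further in \cite{CMMS}.) Without symmetry, Jammes \cite{Ja}, following Colin de Verdi\`ere \cite{CdV}, prescribed any \emph{finite} part of a Steklov spectrum within a conformal class. That theorem gives no information on the remaining eigenvalues or on the size of the conformal factor.

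We give a complete answer for conductivities that are bounded from above. By a \emph{bounded conductivity} we mean a function $\ga\in L^\infty(\Om)$ with $\ga>0$ almost everywhere. No uniform lower bound is imposed. The operator $\La_\ga$ is then defined by its energy form, as in the work of Arendt and ter Elst \cite{AE1,AE2}; see Section~\ref{s:dtn}. It is the usual DtN map when $\ga\ge c>0$, and in general it is the strong resolvent limit of the usual maps $\La_{\ga+\varepsilon}$ as $\varepsilon\downarrow0$.

\begin{main-theorem}\label{mt:char}
Let $0=\mu_0<\mu_1\le\mu_2\le\cdots$ tend to infinity, and put
\[
\mu^*:=\sup_{k\ge1}\,\mu_k\,k^{-\frac1{d-1}} .
\]
\begin{enumerate}[i)]
\item The sequence $(\mu_k)$ is the spectrum of $\La_\ga$, with multiplicities, for some bounded conductivity $\ga$ if and only if $\mu^*<\infty$.
\item There is a constant $C_\Om$ such that every such $\ga$ satisfies $\norm{\ga}_{L^\infty}\ge C_\Om^{-1}\mu^*$, and, if $\mu^*<\infty$, one of them is smooth and positive in $\Om$ and satisfies $\norm{\ga}_{L^\infty}\le C_\Om\,\mu^*$.
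\item The conductivity can be chosen continuous on $\ol\Om$ and equal to zero on $\Sigma$ if and only if $\mu_k=o(k^{1/(d-1)})$.
\end{enumerate}
\end{main-theorem}

Thus the upper bound suggested by \eqref{e:weyl} is the only obstruction, and no trace of the moment structure survives outside the radial class. For instance, on a given domain in $\R^3$, there is a bounded conductivity whose nonzero eigenvalues are the numbers $2^j$, $j\ge1$, with multiplicities $4^j$. There is a continuous one with $\la_k=\log(k+1)$, whose heat trace is the Riemann zeta function. Every sequence of finite multiplicities occurs.

Theorem~\ref{mt:char} has a counterpart in the classical class of conductivities.

\begin{main-theorem}\label{mt:finite}
There is a constant $C_\Om$ with the following property. For every $N\ge1$ and all $0<\mu_1\le\dots\le\mu_N$ there is a conductivity $\ga\in C^\infty(\ol\Om)$, positive on $\ol\Om$, such that
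\[
\la_k[\ga]=\mu_k\quad(1\le k\le N),\qquad \max_{\ol\Om}\ga\le C_\Om\max_{1\le k\le N}\mu_k\,k^{-\frac1{d-1}} .
\]
Every conductivity with these eigenvalues satisfies the reverse inequality with the constant $C_\Om^{-1}$.
\end{main-theorem}

This is a quantitative version of Jammes's theorem for conductivities, and the constant does not depend on $N$. It fails in the plane, where multiplicities are subject to topological bounds \cite{AM,Ja}.

Both theorems rest on a construction that prescribes the whole operator.

\begin{main-theorem}\label{mt:haar}
Let $(\mu_k)$ be as in Theorem~\ref{mt:char}, with $\mu^*<\infty$. There are an orthonormal basis $(h_k)_{k\ge0}$ of $L^2(\Sigma)$, consisting of a constant and of Haar functions, and a function $\ga\in C^\infty(\Om)$ with $0<\ga\le C_\Om\mu^*$, such that
\[
\La_\ga h_k=\mu_k h_k,\qquad k\ge0 .
\]
If $\mu_k=o(k^{1/(d-1)})$, then $\ga$ can be chosen to tend to zero at $\Sigma$.
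\end{main-theorem}

The conductivities of Theorem~\ref{mt:haar} are not bounded away from zero. This cannot be avoided when $\liminf\mu_kk^{-1/(d-1)}=0$. We do not know whether every sequence comparable to $k^{1/(d-1)}$ is the full spectrum of a conductivity that is bounded both above and below.

The operator in Theorem~\ref{mt:haar} is a hierarchical Laplacian. The flexibility of the spectra of such operators on ultrametric spaces was studied by Bendikov and Krupski \cite{BK}. The use of conducting fibres to produce non-local interactions in dimension $d\ge3$ is borrowed from Camar-Eddine and Seppecher \cite{CS}. In their work the conductivities are not uniformly bounded, and the interactions appear only in a limit. Here a single conductivity must produce the operator exactly, under a bound that is attained at every scale.

We build $\ga$ in layers that accumulate at $\Sigma$. In each layer, an ideal resistor network is replaced by wires that fill a fixed proportion of the volume. A permutation-routing lemma of the type used in three-dimensional circuit layout (compare \cite{THHU}) keeps these wires disjoint, and this is what gives the optimal bound. The error made in one layer is cancelled exactly in the next by a complete graph of very weak wires. The same weak wires give the transversality property of Colin de Verdi\`ere \cite{CdV,CdV2} that is needed for Theorem~\ref{mt:finite}.

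\subsection*{Structure of the article}
Section~\ref{s:dtn} defines $\La_\ga$ and proves the necessary conditions. The Haar basis and the ideal networks are introduced in Section~\ref{s:networks}. Theorems~\ref{mt:haar} and~\ref{mt:char} are proved in Section~\ref{s:existence}, and Theorem~\ref{mt:finite} in Section~\ref{s:stability}. The routing lemma is proved in Appendix~\ref{s:routing}.

\section{DtN maps for bounded conductivities}\label{s:dtn}

We write $m:=d-1$. All functions are real. The symbols $|\cdot|$, $\br{\cdot,\cdot}$ and $\norm{\cdot}$ denote the surface measure on $\Sigma$ and the inner product and norm of $L^2(\Sigma)$. Constants $c,C>0$ depend only on $\Om$ unless otherwise stated. We set $\cE_\ga(u;U):=\int_U\ga|\nabla u|^2$, and omit $U$ when $U=\Om$.

Given a bounded conductivity $\ga$, let $X_\ga$ be the closure of
\[
\{(\nabla u,u|_\Sigma):u\in H^1(\Om)\}\quad\text{in}\quad L^2(\Om,\ga\,dx;\R^d)\times L^2(\Sigma).
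\]
Lipschitz functions $u$ give the same closure. Define
\[
q_\ga(f):=\min\Big\{\int_\Om\ga|G|^2:(G,f)\in X_\ga\Big\}.
\]
This form is densely defined. It is closed, because $q_\ga+\norm{\cdot}^2$ is the square of a quotient norm of $X_\ga$. We let $\La_\ga$ be the associated self-adjoint operator and $\la_k[\ga]$ its min-max values. If $\La_\ga f=\mu f$, the minimizing field $G$ satisfies the usual weak formulation $\int_\Om\ga\, G\cdot\nabla v=\mu\br{f,v}$ for all $v\in H^1(\Om)$.

The resolvent $K_\ga:=(1+\La_\ga)^{-1}$ is given by $K_\ga f=g$, where $(G,g)\in X_\ga$ solves
\begin{equation}\label{e:resolvent}
\int_\Om\ga\,G\cdot G'+\br{g,g'}=\br{f,g'}\qquad\text{for all }(G',g')\in X_\ga .
\end{equation}
Equivalently,
\begin{equation}\label{e:dual}
\br{K_\ga f,f}=\sup_{u\in H^1(\Om)}\big(2\br{f,u}-\cE_\ga(u)-\norm{u}^2\big).
\end{equation}

\begin{lemma}\label{l:necessary}
Let $\ga$ be a bounded conductivity.
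\begin{enumerate}[i)]
\item One has $\la_k[\ga]\le C\norm{\ga}_{L^\infty}k^{1/m}$. If $\ga$ tends to zero at $\Sigma$, then $\la_k[\ga]=o(k^{1/m})$.
\item If bounded conductivities $\ga_j$ decrease pointwise to $\ga$, then $K_{\ga_j}\to K_\ga$ strongly. The convergence holds in norm if $K_\ga$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $\la_k[\ga]$ are monotone and homogeneous in $\ga$. The first assertion of i) therefore follows from \eqref{e:weyl} for the conductivity $1$. For the second, apply \eqref{e:weyl} to a smooth $\ga'\ge\ga$ that equals $\varepsilon$ on $\Sigma$, and let $\varepsilon\to0$.

By \eqref{e:dual} and dominated convergence, $K_{\ga_j}$ increases to $K_\ga$ weakly, hence strongly. For any orthogonal projection $P$ of finite rank,
\[
\norm{(K_\ga-K_{\ga_j})^{1/2}}\le\norm{(K_\ga-K_{\ga_j})^{1/2}P}+\norm{K_\ga^{1/2}(1-P)} .
\]
The first term tends to zero. If $K_\ga$ is compact, the second is small for a suitable $P$.
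\end{proof}

\section{Haar bases and resistor networks}\label{s:networks}

Let $(\mu_k)$ be as in Theorem~\ref{mt:haar}. Since $\La_{A\ga}=A\La_\ga$, we may divide the sequence by a suitable $A\in[\mu^*,2\mu^*]$ and assume that
\begin{equation}\label{e:normal}
\mu_k\le k^{1/m},\qquad\text{and no }\mu_k\text{ is a power of }2 .
\end{equation}

\subsection{Choice of scales}

Triangulate $\Sigma$ and cut each simplex into $m+1$ cubes. This writes $\Sigma$ as a union of $J$ bi-Lipschitz images of $[0,1]^m$ with disjoint interiors, which we call \emph{root cubes}. The images of the dyadic subcubes of $[0,1]^m$ are the \emph{dyadic cubes} of $\Sigma$. Their side is measured in the charts, and null sets are ignored in partitions. At most $2J\ell^{-m}$ dyadic cubes have side $\ge\ell$.

Fix powers of two $b$ and $M$ with $b^m\ge4J$ and $M\ge8$. In Section~\ref{s:existence} we shall take $M$ large, depending only on $\Om$. For $n\ge0$ choose
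\[
a_n\in\{2bM^n,\,4bM^n\}
\]
so that $(a_n/2,a_n)$ contains at most half of the terms $\mu_k$ lying in $(bM^n,4bM^n)$. Then $a_{n+1}\ge\frac M2a_n$. Put
\[
N_n:=\#\{k\ge1:\mu_k<a_n\},\qquad N_{-1}:=0,\qquad \varphi_n(x):=\frac{x}{1-x/a_n}\quad(0\le x<a_n).
\]
An index $k$ has \emph{level} $n$ if $N_{n-1}<k\le N_n$. It is then called \emph{critical} if $\mu_k>a_n/2$, and \emph{regular} otherwise. A regular index of level $n$ satisfies $\varphi_n(\mu_k)\le a_n$. At least half of the indices $k\ge1$ with $\mu_k<bM^n$ are regular, and all of these have level at most $n$.

Next choose integers $0=p_0\le p_1\le\cdots$ such that $\ell_n:=M^{-n}2^{-p_n}$ satisfies
\begin{equation}\label{e:count}
4J\ell_n^{-m}\le\#\{k\ge1:\mu_k<bM^n\}.
\end{equation}
By \eqref{e:normal}, the choice $p_n=0$ is admissible. If $\mu_k=o(k^{1/m})$, we can and do take $p_n\to\infty$. Let $\cD_n$ be the family of dyadic cubes of side $\ell_n$.

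\subsection{The Haar basis}

List the dyadic cubes in order of non-increasing side. Starting from the partition $\{\Sigma\}$, we make one cut for each $k=1,2,\dots$, using a dyadic cube $R_k$ that is not a union of cells of the current partition.
\begin{itemize}
\item If $k$ is regular, $R_k$ is the first such cube in the list.
\item If $k$ is critical of level $n$, $R_k$ is any such cube for which
\begin{equation}\label{e:tiny}
4|R_k|\,\varphi_n(\mu_k)\le2^{-k}a_n\min_{I\in\cD_n}|I| .
\end{equation}
\end{itemize}
Each cut divides exactly one cell. Indeed, dyadic cubes are nested or disjoint. So a cell that meets both $R_k$ and its complement lies in $R_j$, $j<k$, precisely when $R_j\supsetneq R_k$, and this determines the cell.

Let $h_k$ be a function of norm one and mean zero that is constant on each of the two new cells and vanishes elsewhere. Let $h_0:=|\Sigma|^{-1/2}$. A direct computation gives $\norm{h_k}_{L^1}^2\le4|R_k|$.

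Let $\cP_n$ be the partition obtained after $N_n$ cuts. The space of functions that are constant on its cells is $V_n=\operatorname{span}(h_0,\dots,h_{N_n})$. We write $U_Q$ for the value of $U\in V_n$ on $Q\in\cP_n$, and $\Pi_n$ for the orthogonal projection onto $V_n$. After $j$ regular cuts, the first $j$ cubes of the list are unions of cells. Hence \eqref{e:count} shows that
\begin{equation}\label{e:refines}
\text{every }Q\in\cP_n\text{ is contained in a cube }I(Q)\in\cD_n .
\end{equation}
In particular, $(h_k)_{k\ge0}$ is an orthonormal basis of $L^2(\Sigma)$.

\subsection{The ideal networks}

We identify quadratic forms on $V_n$ with symmetric operators. A form whose kernel contains the constants can be written uniquely as
\[
D(U)=\sum_{e=\{Q,Q'\}\subset\cP_n}c_e\,(U_Q-U_{Q'})^2 .
\]
It is a \emph{network} if all the \emph{conductances} $c_e$ are non-negative. The \emph{degree} of $Q$ is $\sum_{e\ni Q}c_e=D(\mathbf 1_Q)$. We write $[\beta_k]$ for the form $\sum_{k=1}^{N_n}\beta_k\br{U,h_k}^2$.

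\begin{lemma}\label{l:hier}
Let $0\le\beta_1\le\dots\le\beta_{N_n}$ and $D=[\beta_k]$.
\begin{enumerate}[i)]
\item $D$ is a network. If $\beta_1>0$, all its conductances are positive.
\item Suppose that $\beta_k=0$ for $k\le N_{n-1}$ and $\beta_k\le\varphi_n(\mu_k)$ for all $k\le N_n$. Then
\begin{equation}\label{e:degree}
\sum_{Q\subset I}D(\mathbf 1_Q)\le2a_n|I|,\qquad I\in\cD_n .
\end{equation}
If $n\ge1$, then $D$ only joins cells that lie in the same cell of $\cP_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta_0=0$. Summation by parts gives
\[
D(U)=\sum_{j=1}^{N_n}(\beta_j-\beta_{j-1})\sum_{S}\frac1{|S|}\sum_{\{Q,Q'\}:\,Q,Q'\subset S}|Q||Q'|(U_Q-U_{Q'})^2 ,
\]
where $S$ runs over the cells present after $j-1$ cuts. This proves i) and the last assertion of ii).

The regular indices contribute at most $a_n|Q|$ to $D(\mathbf 1_Q)$. A critical index $k$ contributes at most $\varphi_n(\mu_k)\norm{h_k}_{L^1}^2$ to the whole sum in \eqref{e:degree}. By \eqref{e:tiny}, these contributions add up to at most $a_n|I|$.
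\end{proof}

Put $r_n:=a_n^{-1}-a_{n+1}^{-1}$, so that $r_n^{-1}=\varphi_{n+1}(a_n)\le a_{n+1}$. For a non-negative form $B$ on $V_n$, define a form on $V_{n+1}$ by
\[
(S_nB)(W):=\min_{U\in V_n}\big(B(U)+r_n^{-1}\norm{U-W}^2\big).
\]
This places a resistor in series between each cell of $\cP_{n+1}$ and its parent. The minimum is attained at $U=(1+r_nB)^{-1}\Pi_nW$.

\begin{lemma}\label{l:ideal}
Let $(\omega_n)_{n\ge1}$ be any positive numbers. There are $\rho_n\downarrow0$ and $\eta_n>0$ such that the forms
\[
A_n:=[\varphi_n(\mu_k-\rho_n)]\quad\text{on }V_n
\]
have the following properties.
\begin{enumerate}[i)]
\item $A_0$ is a network with positive conductances, whose sum is at most $a_0|\Sigma|$.
\item For each $n\ge0$ there is a network $D_{n+1}$ on $\cP_{n+1}$ that satisfies \eqref{e:degree} with $n+1$ in place of $n$ and only joins cells with the same parent in $\cP_n$. If $B\ge0$ vanishes on constants and $\norm{B-A_n}\le\eta_n$, then
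\[
A_{n+1}-S_nB-D_{n+1}
\]
is a network whose conductances all lie in $(0,\omega_{n+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\rho_n$ strictly decreasing to zero, with
\[
\rho_0<\mu_1,\qquad \rho_n<\mu_{N_n+1}-a_n,\qquad 4\rho_n|\Sigma|<\omega_{n+1}.
\]
Then i) follows from Lemma~\ref{l:hier}.

Since $\varphi_n(x)^{-1}+r_n=\varphi_{n+1}(x)^{-1}$, we have $S_nA_n=[\varphi_{n+1}(\min(\mu_k-\rho_n,a_n))]$. Therefore $A_{n+1}-S_nA_n=[\beta_k]$, where
\[
\beta_k=\varphi_{n+1}(\mu_k-\rho_{n+1})-\varphi_{n+1}\big(\min(\mu_k-\rho_n,a_n)\big).
\]
The function $\varphi_{n+1}$ is convex and increasing, so $(\beta_k)$ is positive and non-decreasing. Moreover $\beta_*:=\beta_{N_n}\le\rho_n\varphi_{n+1}'(a_n)\le4\rho_n$.

Set $D_{n+1}:=[(\beta_k-\beta_*)_+]$. It has the stated properties by Lemma~\ref{l:hier}~ii). The remainder $[\min(\beta_k,\beta_*)]$ has positive conductances by Lemma~\ref{l:hier}~i), and they are at most $\beta_*|\Sigma|<\omega_{n+1}$. This proves ii) for $B=A_n$. The general case follows by continuity if $\eta_n$ is small.
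\end{proof}

\section{Existence of the conductivity}\label{s:existence}

\subsection{Electrodes and tubes}

Fix $t_*>0$ such that $(y,t)\mapsto y-t\nu(y)$ is a diffeomorphism from $\Sigma\times[0,3t_*]$ onto a collar of $\Sigma$. Put
\[
t_n:=t_*\ell_n,\qquad \Om_n:=\{x\in\Om:\dist(x,\Sigma)>t_n\},\qquad \Sigma_n:=\partial\Om_n,\qquad \cL_{n+1}:=\Om_{n+1}\setminus\ol{\Om_n}.
\]
The coordinate $y$ identifies $\Sigma_n$ with $\Sigma$, and we use it to transport the measure of $\Sigma$. A set \emph{lies over} $I\subset\Sigma$ if $y\in I$ on it. Define
\[
\ka_n:=Ma_n,\qquad \Gamma_{n+1}:=4bM^22^{-p_n},\qquad\Gamma_0:=\Gamma_1 .
\]
The sequence $\Gamma_n$ is non-increasing, $\ka_0\le\Gamma_0$, $\ka_{n+1}\ell_n\le\Gamma_{n+1}$, and $\ka_n\ell_n\le4bM$.

A \emph{configuration of order $n$} consists of
\begin{itemize}
\item a positive function $\ga\in C^\infty(\ol{\Om_n})$ with $\ga\le\Gamma_n$ on $\Sigma_n$;
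\item disjoint sets $E_Q\subset\Sigma_n$, $Q\in\cP_n$, of positive measure, with $E_Q$ lying over $I(Q)$.
\end{itemize}
For $u\in H^1(\Om_n)$ and $U\in V_n$, put
\[
J_n(u,U):=\cE_\ga(u;\Om_n)+\ka_n\sum_{Q\in\cP_n}\int_{E_Q}(u-U_Q)^2,\qquad B_n(U):=\min_uJ_n(u,U).
\]
We write $u_n[U]$ for the minimizer, which is linear in $U$. This is the complete electrode model of \cite{SCI}, with electrodes $E_Q$. Our aim is to make $B_n$ close to $A_n$ for every $n$.

A \emph{tube} of order $n$ is a subdomain $T$ of $\cL_n$ (of $\Om_0$ if $n=0$), Lipschitz in the charts, with two marked faces $F,F'$. Each face is either \emph{outer}, meaning contained in $\Sigma_n$, or \emph{inner}, meaning contained in $\Sigma_{n-1}$. Give $T$ a constant conductivity $\sigma$, attach numbers $x_F,x_{F'}$ to its faces, and set
\[
Z_T(v):=\sigma\int_T|\nabla v|^2+\ka_n\sum_{F\text{ outer}}\int_F(v-x_F)^2 .
\]
The minimum of $Z_T$ over the functions that equal $x_F$ on each inner face $F$ has the form $c(T,\sigma)(x_F-x_{F'})^2$. The \emph{conductance} $c(T,\sigma)$ is positive and concave in $\sigma$, and it tends to zero with $\sigma$. Hence it takes every value in $(0,c(T,\sigma_0)]$ for some $\sigma\le\sigma_0$.

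We now fix the weak wires mentioned in the introduction. For a dyadic cube $I$, let $I^*$ be the closed concentric cube of half the side. Let $n\ge1$, and consider the part of $\cL_n$ that lies over $\Sigma\setminus\bigcup_{I\in\cD_n}I^*$ and satisfies $t<t_n+\frac14(t_{n-1}-t_n)$. It is connected, because $\Sigma$ is connected and $m\ge2$. In a connected manifold of dimension at least three, finitely many pairs of boundary points can be joined by disjoint arcs. So we can place in this region, for each pair $e=\{Q,Q'\}\subset\cP_n$, a thin tube $T_e$ with outer faces over $I(Q)$ and $I(Q')$, in such a way that the tubes have disjoint closures. We call them the \emph{reserve tubes} of order $n$. From now on, $A_n$, $D_n$ and $\eta_n$ are given by Lemma~\ref{l:ideal} with
\[
\omega_n:=\min_e c(T_e,\Gamma_n).
\]

\begin{lemma}\label{l:base}
If $M$ is large enough, then for every $\delta>0$ there is a configuration of order $0$ with $\ga\le\Gamma_0$ and $\norm{B_0-A_0}\le\delta$.
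\end{lemma}

\begin{proof}
For each unordered pair of root cubes, equal or not, fix a smooth embedding of $[0,1]^m\times[0,1]$ into $\ol{\Om_0}$ that meets $\Sigma_0$ transversally, exactly in its two ends, and has one end over each of the two cubes. Since $d\ge3$, these pipes can be taken disjoint. They depend only on $\Om$.

Let $c_e$ be the conductances of $A_0$. To $e=\{Q,Q'\}$ we assign a slab $T^e$ of the pipe between $I(Q)$ and $I(Q')$, obtained by restricting the first coordinate to an interval of length $\theta_e:=c_e/(2a_0|\Sigma|)$. Since $\sum\theta_e\le1/2$, the slabs can be given disjoint closures. The Cauchy--Schwarz inequality along the lines of the pipe gives $c(T^e,\ka_0)\ge c\,\ka_0\theta_e$, which is at least $c_e$ if $M$ is large. So we can give $T^e$ a conductivity $\sigma\le\ka_0$ with $c(T^e,\sigma)=c_e$. Its two faces are assigned to $E_Q$ and $E_{Q'}$.

Give the rest of $\Om_0$ the conductivity $\varepsilon$. Functions in $H^1$ of the slabs extend to $H^1(\Om_0)$, so $B_0\to A_0$ as $\varepsilon\to0$. Finally, fix a small $\varepsilon$ and mollify the conductivity. When coefficients converge almost everywhere between fixed positive bounds, the minimizers converge in $H^1$ and the minima converge.
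\end{proof}

\subsection{Adding one layer}

The following lemma is proved in Appendix~\ref{s:routing}.

\begin{lemma}\label{l:routing}
Let $m\ge2$, $L\ge1$ and $H:=(2m-1)(L+2)$. For every permutation $\pi$ of $\{1,\dots,L\}^m$ there are vertex-disjoint paths in the lattice box $\{1,\dots,2L+1\}^m\times\{0,\dots,H\}$ that join $(2z,0)$ to $(2\pi(z),H)$, for all $z\in\{1,\dots,L\}^m$. They have length at most $16mL$ and meet the levels $0$ and $H$ only at their endpoints.
\end{lemma}

\begin{proposition}\label{p:layer}
Let $M$ be large enough, depending only on $\Om$. Suppose given a configuration of order $n$ with $\norm{B_n-A_n}\le\eta_n$, and a finite set $\cF\subset H^1(\Om_n)$. There are nonzero vector fields $\xi_e\in L^2(T_e)$, one for each reserve tube of order $n+1$, with the following property. For every $\delta>0$, the conductivity extends to a configuration of order $n+1$ such that $\ga\le2\Gamma_n$ in $\cL_{n+1}$ and:
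\begin{enumerate}[i)]
\item $\norm{B_{n+1}-A_{n+1}}\le\delta$.
\item Every $u\in\cF$ has an extension $\tilde u\in H^1_0(\Om_{n+1})$ with
\[
\cE_\ga(\tilde u;\cL_{n+1})\le C\ka_n\sum_{Q\in\cP_n}\int_{E_Q}u^2+1 .
\]
\item For all $W\in V_{n+1}$ with $\norm W\le1$ and all $e=\{Q,Q'\}\subset\cP_{n+1}$,
\begin{gather*}
\cE_\ga\big(u_{n+1}[W]-u_n[(1+r_nB_n)^{-1}\Pi_nW];\Om_n\big)\le\delta^2,\\
\norm{\sqrt\ga\,\nabla u_{n+1}[W]-(W_Q-W_{Q'})\xi_e}_{L^2(T_e)}\le\delta .
\end{gather*}
\end{enumerate}
\end{proposition}

Conclusion ii) will control the limit $n\to\infty$. Conclusion iii) is only used in Section~\ref{s:stability}.

\begin{proof}
Write $\ka=\ka_{n+1}$ and $\ell=\ell_n$. The constants $c,c_0,C$ in this proof do not depend on $M$.

\emph{Step 1: the ideal layer.}
By Lemma~\ref{l:ideal}, the form $D':=A_{n+1}-S_nB_n-D_{n+1}$ has conductances $c'_e\in(0,\omega_{n+1})$. Give each reserve tube $T_e$, $e=\{Q,Q'\}$, a conductivity $\sigma_e\le\Gamma_{n+1}$ with $c(T_e,\sigma_e)=c'_e$, and assign its faces to the new electrodes $E_Q$ and $E_{Q'}$. With the values $W_Q,W_{Q'}$ attached to these faces, the minimizer of $Z_{T_e}$ is $W_{Q'}+(W_Q-W_{Q'})v_e$ for a fixed non-constant function $v_e$. We put $\xi_e:=\sqrt{\sigma_e}\,\nabla v_e$.

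For $u\in L^2(\Sigma_n)$ and $W\in V_{n+1}$ define
\[
Y(u,W):=\min_{U\in V_n}\Big(\ka_n\sum_{Q\in\cP_n}\int_{E_Q}(u-U_Q)^2+r_n^{-1}\norm{U-W}^2\Big)+D_{n+1}(W).
\]
The quadratic functional $\Phi_W(u):=\cE_\ga(u;\Om_n)+Y(u,W)$ is coercive on $H^1(\Om_n)$, because $Y(1,0)>0$. Its minimizer is $u_n[(1+r_nB_n)^{-1}\Pi_nW]$, and
\begin{equation}\label{e:ideal}
\min\Phi_W+\sum_e\min Z_{T_e}=(S_nB_n+D_{n+1}+D')(W)=A_{n+1}(W).
\end{equation}

Divide $\Sigma_n$ into dyadic cubes $P$ of a small side $s<\ell$, which we call \emph{patches}. Let $\bar u$ be the function obtained by averaging $u$ on each patch. To compute $Y(\bar u,W)$, eliminate each variable $U_Q$ by the identity
\[
\min_x\sum_ic_i(x_i-x)^2=\Big(\sum_ic_i\Big)^{-1}\sum_{i<j}c_ic_j(x_i-x_j)^2 .
\]
This operation does not increase the degrees of the remaining vertices. Hence $Y(\bar u,W)$ is a network whose vertices are the patches and the cells of $\cP_{n+1}$. Each of its edges has both vertices in a single cube of $\cD_n$. With $E:=\bigcup_{Q\in\cP_n}E_Q$, its degrees satisfy
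\begin{equation}\label{e:deg2}
\deg P\le\ka_n|E\cap P|\le\frac{2\ka}M|P|,\qquad
\sum_{Q\subset I'}\deg Q\le3a_{n+1}|I'|=\frac{3\ka}M|I'|\quad(I'\in\cD_{n+1}).
\end{equation}

\emph{Step 2: the wires.}
Let $L$ be a large even integer, let $H$ be as in Lemma~\ref{l:routing}, and put $\tau:=\ell/(2L+2)$. For $I\in\cD_n$, use the chart and an affine rescaling to identify the part of $\cL_{n+1}$ over $I$ with the box $[0,2L+2]^m\times[0,3H]$, where level $0$ corresponds to $\Sigma_n$. This identification multiplies lengths by a factor between $c\tau$ and $C\tau$.

The tubes will be the neighbourhoods of radius $1/4$, in the maximum norm, of vertex-disjoint lattice paths of length between $2L$ and $CL$ whose first and last steps are vertical. Such a tube is a chain of cubes, centred alternately at vertices and at midpoints of edges, and its faces have measure comparable to $\tau^m$. Poincar\'e's inequality along the chain, and a test function that is linear along the path, give
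\begin{equation}\label{e:cond}
c_0\,\sigma\tau^m/\ell\le c(T,\sigma)\le C\sigma\tau^m/\ell\qquad\text{for }0<\sigma\le\ka\ell .
\end{equation}
In the lower bound, the resistance of the chain is at most $C\ell/(\sigma\tau^m)$ and that of an outer face is at most $C/(\ka\tau^m)$. Consequently every conductance up to $w:=c_0\ka\tau^m$ is attained with some $\sigma\le\ka\ell\le\Gamma_{n+1}$.

Split each edge of the network $Y(\bar u,W)$, of conductance $g>0$, into $\lceil g/w\rceil$ equal parallel \emph{wires}. Call \emph{sites} the horizontal positions $2z$, $z\in\{1,\dots,L\}^m$. Each end of a wire at a patch $P$ is to be placed at a site of level $0$ whose face lies in $P$. Each end at a cell $Q\in\cP_{n+1}$ is to be placed at a site of level $3H$ whose face lies over $I(Q)^*$.

For fixed $s$ and large $L$, the numbers of sites available for $P$ and for $I'\in\cD_{n+1}$ are at least $c|P|\tau^{-m}$ and $c|I'|\tau^{-m}$. By \eqref{e:deg2}, the numbers of ends to be placed there are at most
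\[
\frac{2|P|}{c_0M\tau^m}+O(1)\qquad\text{and}\qquad\frac{3|I'|}{c_0M\tau^m}+O(1),
\]
where $O(1)$ is independent of $L$. We now fix $M$, depending only on $\Om$, so large that for large $L$ all the ends can be given distinct sites and each box contains at most $L^m/2$ wires.

Tile the sites of level $H$ by pairs that are adjacent in the first coordinate, and give one pair to each wire. We join the two ends of the wire to the two sites of its pair, as follows. The ends at level $0$ are routed through the levels $0,\dots,H$ by Lemma~\ref{l:routing}. The ends at level $3H$ are prolonged vertically to level $2H$ and then routed to level $H$ by the same lemma. In both cases we complete the given injection to a permutation and discard the unused paths. Finally, the two sites of each pair are joined by two horizontal steps.

We obtain vertex-disjoint paths of the required kind. In the last quarter of the layer their tubes lie over the cubes $(I')^*$, so they avoid the reserve tubes. Give each tube $T$ the conductivity $\sigma_T\le\ka\ell$ for which $c_T:=c(T,\sigma_T)$ is the conductance of its wire. Assign each outer face to the electrode of the corresponding cell. This completes the definition of the electrodes of order $n+1$. Below, sums over $T$ run over the tubes built in this step.

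\emph{Step 3: the energy of the wires.}
We write $o(1)$ for quantities that are as small as we please when $s$ is small and $L$ is large depending on $s$. Given $u\in H^1(\Om_n)$ and $W\in V_{n+1}$, let $x_F$ be the mean $u_F$ of $u$ on $F$ if $F$ is an inner face, and let $x_F=W_Q$ if $F$ is an outer face in $E_Q$. Put
\[
Y_*(u,W):=\sum_Tc_T(x_F-x_{F'})^2 .
\]
Replacing each $u_F$ by $\bar u|_F$ turns this sum into $Y(\bar u,W)$. Since $c_T\le C\ka|F|$,
\begin{equation}\label{e:faces}
\sum_{F\text{ inner}}c_T(u_F-\bar u|_F)^2\le C\ka\norm{u-\bar u}^2_{L^2(\Sigma_n)}\le o(1)\norm u^2_{H^1(\Om_n)} .
\end{equation}
The last inequality follows from the compactness of the trace. As $Y^{1/2}$ is a continuous seminorm, we conclude that
\begin{equation}\label{e:Y}
\big|Y_*(u,W)^{1/2}-Y(u,W)^{1/2}\big|\le o(1)\norm u_{H^1(\Om_n)} .
\end{equation}

We claim that every $v\in H^1(T)$ with mean $x_F$ on each inner face $F$ satisfies
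\begin{equation}\label{e:lower}
Z_T(v)\ge(1-CL^{-1/4})\,c_T(x_F-x_{F'})^2 .
\end{equation}
Let $F$ be an inner face and $j:=\lfloor\sqrt L\rfloor$. Among the first $j$ edge-centred cubes counted from $F$, choose one, $R$, that carries at most $1/j$ of $\int_T|\nabla v|^2$. Replace $v$ by its mean $v_R$ between $F$ and $R$, and interpolate across $R$ with a cut-off. By Poincar\'e's inequality this multiplies $Z_T$ by at most $1+C/j$. Poincar\'e's inequality along the chain from $F$ to $R$ and \eqref{e:cond} give
\[
c_T(v_R-x_F)^2\le c_T\,Cj\tau^{1-m}\int_T|\nabla v|^2\le\frac{Cj}L\,Z_T(v).
\]
After this is done at each inner face, the modified function is admissible in the definition of $c_T$. The triangle inequality then gives \eqref{e:lower}.

Conversely, a fixed $u\in H^1(\Om_n)$ can be extended into the tubes so that
\begin{equation}\label{e:upper}
\sum_TZ_T\le Y_*(u,W)+o(1).
\end{equation}
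To see this, take in each tube the minimizer with the constant values $u_F$ on the inner faces. Next to each inner face $F$, add the reflection of $u-u_F$ from the adjacent cube of $\Om_n$, cut off within half a lattice step. The result has the same trace as $u$ on $F$. The adjacent cubes are disjoint, so by Poincar\'e's inequality the total energy of these corrections is at most
\[
C\Gamma_{n+1}\int_{\Om_n\cap\{\dist(x,\Sigma_n)<C\tau\}}|\nabla u|^2=o(1).
\]

\emph{Step 4: conclusion.}
Give the conductivity $\varepsilon$ to the part of $\cL_{n+1}$ outside all the tubes. From now on $o(1)$ also requires $\varepsilon$ to be small, depending on $s$ and $L$. By \eqref{e:Y} and \eqref{e:lower}, every $v\in H^1(\Om_{n+1})$ satisfies
\[
J_{n+1}(v,W)\ge\Phi_W(v)+\sum_eZ_{T_e}(v)-o(1)\big(\norm v^2_{H^1(\Om_n)}+\norm W^2\big).
\]
In the other direction, extend the minimizer of $\Phi_W$ as in \eqref{e:upper}, and use the minimizers of $Z_{T_e}$ in the reserve tubes. The resulting function extends to $H^1(\Om_{n+1})$, and the extension has energy $O(\varepsilon)$ outside $\Om_n$ and the tubes. By \eqref{e:ideal} and \eqref{e:Y},
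\[
\min_vJ_{n+1}(v,W)\le A_{n+1}(W)+o(1).
\]
The functionals $\Phi_W$ and $Z_{T_e}$ are quadratic and coercive. These two inequalities therefore show that $B_{n+1}(W)\to A_{n+1}(W)$, and that the restrictions of $u_{n+1}[W]$ to $\Om_n$ and to $T_e$ converge in $H^1$ to the minimizers of $\Phi_W$ and of $Z_{T_e}$. Since $V_{n+1}$ has finite dimension, we obtain i) and iii).

For ii), let $u\in\cF$. From each inner face $F$, let $\tilde u$ go linearly from $u_F$ to $0$ along the first $L$ steps of the tube, and let it vanish in the remaining parts of all the tubes. Correct it near $F$ as in Step 3. By \eqref{e:cond}, \eqref{e:faces} and \eqref{e:deg2}, its energy in the tubes is at most
\[
C\sum_{F\text{ inner}}c_Tu_F^2+o(1)\le C\ka_n\int_E\bar u^2+o(1)=C\ka_n\int_Eu^2+o(1).
\]
Extend it to $H^1(\Om_{n+1})$ and multiply by a cut-off in $t$ that equals $1$ up to level $2H$ and vanishes near $\Sigma_{n+1}$. The additional energy is $O(\varepsilon)$.

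It remains to make the conductivity smooth. Fix $s$, $L$ and $\varepsilon$ so that i)--iii) hold with strict inequalities. Mollify the conductivity in $\cL_{n+1}$, and join it to a smooth extension of $\ga|_{\ol{\Om_n}}$ in a thin neighbourhood of $\Sigma_n$. The result is at most $2\Gamma_n$ in $\cL_{n+1}$ and at most $\Gamma_{n+1}$ on $\Sigma_{n+1}$. As at the end of the proof of Lemma~\ref{l:base}, the inequalities persist if the smoothing is fine enough.
\end{proof}

\subsection{Proof of Theorems \ref{mt:haar} and \ref{mt:char}}

For $k\ge1$, let $\mathcal Z_k$ be the union of the boundaries of $R_1,\dots,R_k$, and set
\[
h_{k,n}:=h_k\min\big(1,\dist(\cdot,\mathcal Z_k)/\ell_n\big).
\]
In this subsection $C_k$ denotes constants independent of $n$. The function $h_{k,n}$ is $C_k/\ell_n$-Lipschitz. It differs from $h_k$, and has nonzero gradient, only on a set of measure at most $C_k\ell_n$. We regard it as a function on $\Om$ that is independent of $t$ for $t\le t_*$ and is cut off further inside.

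\begin{proof}[Proof of Theorem~\ref{mt:haar}]
Apply Lemma~\ref{l:base}, and then Proposition~\ref{p:layer} for $n=0,1,\dots$ with
\[
\cF=\{u_n[h_k]-h_{k,n}:1\le k\le N_n\}.
\]
For the configuration of order $n$ use any accuracy $\delta_n\le\min(\eta_n,2^{-n})$. We obtain a positive function $\ga\in C^\infty(\Om)$ with $\ga\le2\Gamma_0=8bM^2$. It tends to zero at $\Sigma$ if $p_n\to\infty$. It remains to show that $q_\ga$ equals the closed form
\[
\mathfrak h(f):=\sum_{k\ge1}\mu_k\br{f,h_k}^2 .
\]

\emph{Lower bound.} Let $u$ be Lipschitz on $\ol\Om$, with trace $f$. Both $Q$ and the projection of $E_Q$ lie in $I(Q)$, so $u-(\Pi_nf)_Q=O(\ell_n)$ on $E_Q$. Hence
\[
A_n(\Pi_nf)-\delta_n\norm f^2\le B_n(\Pi_nf)\le J_n(u,\Pi_nf)\le\cE_\ga(u)+O(\ka_n\ell_n^2).
\]
We have $\ka_n\ell_n^2\to0$, and $\varphi_n(\mu_k-\rho_n)\to\mu_k$ for each $k$. Fatou's lemma gives $\mathfrak h(f)\le\cE_\ga(u)$. Since $\mathfrak h$ is lower semicontinuous on $L^2(\Sigma)$, it follows that $\mathfrak h\le q_\ga$.

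\emph{Upper bound.} Fix $k\ge1$, and let $n$ be so large that $k\le N_n$. Note that $B_n(h_k)\to\mu_k$. On $E_Q$ one has $h_{k,n}=(h_k)_Q$, except over the $C\ell_n$-neighbourhood of $\mathcal Z_k$. Therefore
\[
\ka_n\sum_Q\int_{E_Q}(u_n[h_k]-h_{k,n})^2\le2B_n(h_k)+C_k\ka_n\ell_n\le C_k .
\]
Let $w_n\in H^1_0(\Om_{n+1})$ be the extension of $u_n[h_k]-h_{k,n}$ given by Proposition~\ref{p:layer}~ii), continued by zero, and put $v_n:=h_{k,n}+w_n\in H^1(\Om)$. Then $v_n=u_n[h_k]$ in $\Om_n$, the traces $v_n|_\Sigma=h_{k,n}$ converge to $h_k$, and
\[
\cE_\ga(v_n;\Om\setminus\Om_n)\le C_k+C_k\,\ell_n^{-2}\cdot\ell_n\cdot t_n\le C_k .
\]
So $(\nabla v_n,v_n|_\Sigma)$ is bounded in $X_\ga$, and a subsequence converges weakly to some $(G_k,h_k)\in X_\ga$. For each fixed $i$,
\[
\int_{\Om_i}\ga|G_k|^2\le\limsup_{n\to\infty}\cE_\ga(u_n[h_k];\Om_n)\le\lim_{n\to\infty}B_n(h_k)=\mu_k .
\]
Letting $i\to\infty$ gives $q_\ga(h_k)\le\int_\Om\ga|G_k|^2\le\mu_k$.

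The quadratic form $q_\ga-\mathfrak h$ is thus non-negative on the domain of $q_\ga$ and vanishes at every $h_k$, including $h_0$. Hence it vanishes on their span. This span is a core for $\mathfrak h$ and $q_\ga$ is closed, so $q_\ga=\mathfrak h$. Undoing the normalization \eqref{e:normal} gives the theorem.
\end{proof}

The proof also shows that $G_k$ is the minimizing field in the definition of $q_\ga(h_k)$. This field is unique, so the whole sequence converges:
\begin{equation}\label{e:weak}
\nabla u_n[h_k]\rightharpoonup G_k\quad\text{in }L^2(\Om_i),\text{ for every }i .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mt:char}]
The necessity statements and the lower bound for $\norm\ga_{L^\infty}$ are Lemma~\ref{l:necessary}~i). The remaining statements follow from Theorem~\ref{mt:haar}.
\end{proof}

\section{Stability of the prescribed eigenvalues}\label{s:stability}

Approximating $\ga$ by conductivities that are smooth on $\ol\Om$ moves the eigenvalues slightly and may split the multiple ones. The next lemma will allow us to correct this.

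\begin{lemma}\label{l:transversal}
Given $N\ge1$, the accuracies $\delta_n$ in the proof of Theorem~\ref{mt:haar} can be chosen so that the functions $G_i\cdot G_j$, $1\le i\le j\le N$, are linearly independent in $\Om$.
\end{lemma}

\begin{proof}
Fix $n_0\ge1$ with $N_{n_0}\ge N$. In the rest of the proof, $e=\{Q,Q'\}$ runs over the pairs in $\cP_{n_0}$, and $d_eh:=h_Q-h_{Q'}$. The fields $\xi_e$ are fixed before any of the numbers $\delta_n$, $n\ge n_0$, is chosen.

For $n\ge n_0$ and $1\le k\le N$, put $\theta_{n,k}:=(1+r_n\varphi_n(\mu_k-\rho_n))^{-1}\in(0,1)$. Then $(1+r_nA_n)^{-1}h_k=\theta_{n,k}h_k$. We also have
\[
\norm{(1+r_nB_n)^{-1}-(1+r_nA_n)^{-1}}\le r_n\delta_n,\qquad \cE_\ga(u_n[U];\Om_n)\le(\norm{A_n}+1)\norm U^2 .
\]
Proposition~\ref{p:layer}~iii) therefore gives
\[
\cE_\ga\big(u_{n+1}[h_k]-\theta_{n,k}u_n[h_k];\Om_{n_0}\big)^{1/2}\le\delta_{n+1}+r_n(\norm{A_n}+1)^{1/2}\delta_n .
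\]
Since $\sum r_n<\infty$, the product $\Theta_k:=\prod_{n\ge n_0}\theta_{n,k}$ is positive. We iterate the last inequality, starting from the second estimate of Proposition~\ref{p:layer}~iii) at order $n_0$, and use \eqref{e:weak}. This yields
\[
\norm{\sqrt\ga\,G_k-\Theta_k(d_eh_k)\,\xi_e}_{L^2(T_e)}\le\sum_{n\ge n_0}\big(1+r_n(\norm{A_n}+1)^{1/2}\big)\delta_n .
\]
The right-hand side can be made as small as we wish. So the $N\times N$ matrices $\big(\int_{T_e}\ga\,G_i\cdot G_j\big)_{i,j}$ can be made arbitrarily close to
\[
\norm{\xi_e}_{L^2(T_e)}^2\,\big(\Theta_i\Theta_j\,(d_eh_i)(d_eh_j)\big)_{i,j}.
\]
The forms $(U_Q-U_{Q'})^2$ span all the quadratic forms on $V_{n_0}$ modulo constants. Hence the latter matrices span the space $\mathrm{Sym}_N$ of symmetric matrices as $e$ varies. Spanning is an open condition, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:finite}]
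The reverse inequality is Lemma~\ref{l:necessary}~i). Let $A:=\max_{k\le N}\mu_kk^{-1/m}$, and extend the sequence by $\mu_k:=Ak^{1/m}$ for $k>N$. Then $\mu^*=A$ and $\mu_{N+1}>\mu_N$. Let $\ga$ be given by Theorem~\ref{mt:haar} and Lemma~\ref{l:transversal}. By that lemma there are functions $\psi_l\in C_c^\infty(\Om)$, $1\le l\le N(N+1)/2$, such that the matrices
\begin{equation}\label{e:basis}
\Big(\int_\Om\ga\,\psi_l\,G_i\cdot G_j\Big)_{1\le i,j\le N}
\end{equation}
form a basis of $\mathrm{Sym}_N$.

Choose cut-offs $\chi_j\in C_c^\infty(\Om;[0,1])$ increasing to $1$, and set $\ga_j:=\chi_j\ga+(1-\chi_j)\sup\ga$. These conductivities are smooth and positive on $\ol\Om$, and they decrease to $\ga$. For $z$ in a small closed ball of $\R^{N(N+1)/2}$ centred at $0$, put $\psi^z:=1+\sum_lz_l\psi_l\in[\frac12,2]$ and
\[
K^z:=K_{\psi^z\ga},\qquad K_j^z:=K_{\psi^z\ga_j}.
\]
The operators $K^z$ are compact, so Lemma~\ref{l:necessary}~ii) gives $K_j^z\to K^z$ in norm for each $z$. By \eqref{e:dual}, these operators are Lipschitz in $z$, uniformly in $j$. The convergence is therefore uniform in $z$. The space $X_{\psi^z\ga}$ does not depend on $z$, so \eqref{e:resolvent} shows that $z\mapsto K^z$ is analytic and that
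\begin{equation}\label{e:derivative}
\partial_{z_l}\br{K^zh_i,h_j}\big|_{z=0}=-\frac{1}{(1+\mu_i)(1+\mu_j)}\int_\Om\ga\,\psi_l\,G_i\cdot G_j .
\end{equation}

The eigenvalues $(1+\mu_k)^{-1}$, $1\le k\le N$, are separated from the rest of the spectrum of $K^0$. For a self-adjoint operator $K$ close to $K^0$, let $P(K)$ be the spectral projection onto the corresponding group of $N$ eigenvalues. Let $\mathcal U(K)$ be the isometric factor in the polar decomposition of the restriction of $P(K)$ to $\operatorname{span}(h_1,\dots,h_N)$, and set
\[
\Psi(K):=\mathcal U(K)^*K\,\mathcal U(K)\in\mathrm{Sym}_N .
\]
The map $\Psi$ is smooth, and the eigenvalues of $\Psi(K)$ are those of the group. At $K^0$, the differential of $\mathcal U$ takes values orthogonal to $h_1,\dots,h_N$. Hence the differential of $\Psi$ at $K^0$ is the compression to their span.

By \eqref{e:basis} and \eqref{e:derivative}, the map $z\mapsto\Psi(K^z)$ is a diffeomorphism onto its image, once the ball is small enough. The continuous maps $z\mapsto\Psi(K^z_j)$ converge to it uniformly. By Brouwer's degree theory, for large $j$ there is a point $z$ of the ball with $\Psi(K_j^z)=\Psi(K^0)$. The conductivity $\psi^z\ga_j$ is smooth and positive on $\ol\Om$, it is bounded by $2\sup\ga\le CA$, and its first $N$ nonzero eigenvalues are $\mu_1,\dots,\mu_N$.
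\end{proof}

\appendix

\section{Proof of Lemma \ref{l:routing}}\label{s:routing}

We first recall the classical fact that a permutation $\pi$ of a finite product $A\times B$ is a composition of three permutations, of which the first and third change only the $A$-coordinate and the second changes only the $B$-coordinate. Form the bipartite multigraph on two copies of $B$ with one edge for each $z\in A\times B$, joining the $B$-coordinate of $z$ to that of $\pi(z)$. It is regular of degree $\#A$. By K\"onig's theorem it has a proper edge colouring $z\mapsto\alpha(z)\in A$. If $z=(x,y)$ and $\pi(z)=(x',y')$, the three permutations are
\[
(x,y)\mapsto(\alpha(z),y)\mapsto(\alpha(z),y')\mapsto(x',y').
\]
By induction on $m$, every permutation of $\{1,\dots,L\}^m$ is a composition of $2m-1$ permutations, each of which changes a single coordinate.

It suffices to route one such permutation in height $L+2$, with paths of length at most $8L$, and then to stack the routings. Suppose that it changes the first coordinate. It then acts on each row, obtained by fixing $z_2,\dots,z_m$, by a permutation $\varsigma$ of $\{1,\dots,L\}$. Describe a lattice point by its first coordinate, the amount $0$ or $1$ by which its second coordinate exceeds $2z_2$, and its level. The remaining coordinates are kept equal to $2z_3,\dots,2z_m$. The $i$-th path of the row consists of the segments
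\begin{multline*}
(2i,0,0)\to(2i,0,i)\to(2i,1,i)\to(2\varsigma(i)+1,1,i)\to(2\varsigma(i)+1,0,i)\\
\to(2\varsigma(i)+1,0,L+1)\to(2\varsigma(i),0,L+1)\to(2\varsigma(i),0,L+2).
\end{multline*}
Different rows use different pairs of planes. In the plane of offset $1$, different paths use different levels. In the plane of offset $0$, each odd column is used by one path, and each even column is used by one path at levels $\le L$ and by one path at levels $\ge L+1$. So the paths are vertex-disjoint. Each has length at most $3L+5\le8L$, and its first and last steps are vertical. \qed

\end{document}
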